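\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{TheoremA}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Warning}{Warning}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbG}{\mathbb G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Coulomb glass and Mott's law]{Miller--Abrahams network of the Coulomb glass, Mott's law and screening}
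\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Coulomb glass is a lattice gas of localized electrons with random site energies and $1/|x|$ repulsion. Mott's law for the hopping conductivity is predicted to survive this interaction down to the Efros--Shklovskii crossover temperature $T_\times$. We prove this prediction, with the exact constant, for the Miller--Abrahams resistor network built on the ground state, the volume being sent to infinity first. The result holds whenever $T/T_\times\to\infty$ in dimension three, and with an additional logarithmic margin in dimension two. It follows from an inequality, uniform in the volume, which compares the single-particle energies of the Coulomb glass with independent ones. The same inequality confines the Coulomb gap to its predicted width (up to a logarithm in dimension two) and gives Mott's exponent for the many-particle hopping dynamics in samples of polynomial size.

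\smallskip
\noindent{\em Keywords}: Coulomb glass, Mott variable range hopping, Miller--Abrahams random resistor network, Coulomb gap, screening, continuum percolation.

\smallskip
\noindent{\em AMS 2010 Subject Classification}: 60K35, 82B44, 82D30.
\end{abstract}

\maketitle

\section{Introduction}
In a doped semiconductor at low temperature $T=1/\beta$, electrons sit in localized states and move by phonon-assisted hops. Miller and Abrahams (MA) described this transport by a random resistor network \cite{MA}. If the site energies are independent, with positive density at the Fermi level, Mott's law \cite{Mo,AHL} states that in dimension $d\geq2$ the conductivity behaves as
\begin{equation}\label{mott}
\sigma\approx\exp\bigl\{-(T_{\rm M}/T)^{\frac1{d+1}}\bigr\}\,.
\end{equation}

Electrons, however, repel each other through the $1/|x|$ potential. The corresponding lattice gas is the \emph{Coulomb glass} \cite{E,SE}. Efros and Shklovskii \cite{ES} argued that the interaction depletes the single-particle energies in a window around the Fermi level, the \emph{Coulomb gap}. As a result, below a crossover temperature $T_\times$ the exponent $1/(d+1)$ in \eqref{mott} should be replaced by $1/2$. Let $\kappa\ll1$ be the strength of the interaction in units of the disorder. For $d=2,3$ the predicted width of the gap and crossover temperature are
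\begin{equation}\label{scales}
E_{\rm gap}\asymp\kappa^{\frac d{d-1}}\,,\qquad T_\times\asymp\kappa^{\frac{d+1}{d-1}}\,.
\end{equation}
Applying \eqref{mott} to a real material therefore relies on the claim that the interaction leaves Mott's law unchanged for all $T\gg T_\times$. This range includes temperatures far below $E_{\rm gap}$. We refer to \cite{AZS,Me,AOI} for heuristic and numerical studies of the crossover.

\smallskip
Rigorous work on \eqref{mott} has dealt with independent energies. Lower and upper bounds with Mott's exponent were obtained for Mott random walk in \cite{FSS,FMa}. Faggionato \cite{F1,F2} identified the infinite volume conductivity of the MA network by 2-scale homogenization, which allowed her to transfer these bounds to the network. In \cite{F3} she derived \eqref{mott}, including the value of $T_{\rm M}$, for Poisson impurities with i.i.d.\ energies. The percolation input was provided in part by her works with Mimun and with Hartarsky \cite{FMi,FH}. We know of no rigorous derivation of \eqref{mott} in the presence of the Coulomb interaction.

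\smallskip
Our main result (cf.\ Theorem \ref{teo1}) is such a derivation. We consider the MA network whose energies are those of the ground state of the Coulomb glass, as in \cite[Ch.~10]{SE}. We prove \eqref{mott}, with the same $T_{\rm M}$ as for independent energies, when $T\gg T_\times$ for $d=3$ and when $T\gg T_\times\ln^3(1/\kappa)$ for $d=2$. Up to this logarithm, it is the entire range in which Mott's law is expected to hold. Our second result (cf.\ Theorem \ref{teo2}) compares the joint law of the single-particle energies with a product measure, and gives the upper bound on the width of the gap in \eqref{scales}, again up to a logarithm for $d=2$. Finally, Theorem \ref{teo3} gives Mott's exponent for the interacting exclusion process itself, with no reduction to a network, for $T_\times\leq T\leq E_{\rm gap}$ and samples of polynomial size. We prove nothing on the Efros--Shklovskii law below $T_\times$.

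\smallskip
Let us comment on the method. The interaction is not summable, so the energy of a site may depend on arbitrarily distant rearrangements. Moreover, near $T_\times$ the energy window used by the hops is much narrower than the interaction between two neighbours. The interacting energies are thus not a small perturbation of the bare ones, and no mixing property of the ground state is available. We use instead that, in any region, the map from bare to interacting energies is injective and preserves volume. This is the change of variables behind the count of metastable states in spin glasses \cite{TE,BM}. It gives an entropy inequality in which the Coulomb energy of the region appears. We average this inequality over a nested family of regions and split the occupation variables into predictable parts and martingale increments, in the spirit of \cite{Ma}. Screening then bounds the loss by a constant per screening volume (a logarithm for $d=2$), which is small enough to preserve Peierls estimates. The passage from percolation to conductivity follows the critical path analysis of \cite{AHL,F3}.

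\medskip
\noindent{\bf Outline of the paper}. Section \ref{MM} contains the model and the statements. Section \ref{kernel} collects facts on the Coulomb kernel, and Section \ref{proof2} is devoted to Theorem \ref{teo2}. In Section \ref{blocks} we derive a Peierls estimate, which is used in Section \ref{proof1} to prove Theorem \ref{teo1}. Theorem \ref{teo3} is proved in Section \ref{proof3}. Appendix \ref{app} contains a finite size criterion for the limiting Poisson graph.

\section{Model and main results}\label{MM}
We fix $d\in\{2,3\}$ and set $\alpha:=d-1$. We write $B_\ell(z):=z+[-\ell,\ell]^d$ and $B_\ell:=B_\ell(0)$. Let $\Delta f(x):=\sum_{y\sim x}(f(y)-f(x))$ be the Laplacian on $\Z^d$ and let $A:=(-\Delta)^{\alpha/2}$. The Green function $U$ of $A$ is the lattice Coulomb potential: it is positive and $U(x)\sim(2\pi\alpha|x|)^{-1}$ as $|x|\to\infty$, in both dimensions.

\begin{Definition}[Coulomb glass]
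Let $\Lambda\subset\Z^d$ be finite, let $\kappa>0$ and let $(\phi_x)_{x\in\Lambda}$ be i.i.d.\ and uniform on $[-1,1]$. The energy of $n\in\{0,1\}^\Lambda$ is
\[
H(n):=\sum_x\phi_xn_x+\frac\kappa2\sum_{x\neq y}U(x-y)\bigl(n_x-\tfrac12\bigr)\bigl(n_y-\tfrac12\bigr)\,.
\]
With $s_x:=2n_x-1$, the \emph{single-particle energies} are
\[
E_x:=\phi_x+\Phi_x\,,\qquad\Phi_x:=\frac\kappa2\sum_{y\in\Lambda\setminus\{x\}}U(x-y)s_y\,.
\]
We denote by $\mu_\beta\propto e^{-\beta H}$ the Gibbs measure, by $\mu_\infty$ the point mass at the a.s.\ unique ground state, and by $\bbP_\beta$ the joint law of $(\phi,n)$ when $n$ is sampled from $\mu_\beta$. We set $\bbP:=\bbP_\infty$.
\end{Definition}

Flipping $n_x$ changes the energy by $-s_xE_x$. We call $n$ \emph{$t$--stable} if $s_xE_x\leq t$ for all $x\in\Lambda$. The ground state is $0$--stable. The screening length $r$ and two related quantities are defined by
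\[
r:=\kappa^{-1/\alpha}\,,\qquad
\Theta:=\begin{cases}1&\text{if }d=3\,,\\ \ln(1/\kappa)&\text{if }d=2\,,\end{cases}
\qquad\delta:=\Theta\,r^{-d}\,.
\]
In this notation \eqref{scales} reads $E_{\rm gap}\asymp r^{-d}$ and $T_\times\asymp r^{-d-1}$.

\smallskip
Given $L>0$, we take $\Lambda:=B_{2L}\cap\Z^d$ and read the network on the stripe $S_L:=\Z^d\cap\bigl([-L,L]\times[-L/2,L/2]^{d-1}\bigr)$. We set
\[
\varepsilon(E,E'):=\tfrac12\bigl(|E|+|E'|+|E-E'|\bigr)\,.
\]

\begin{Definition}[Effective conductivity]
Let $n$ be the ground state. Each pair $x\neq y$ in $S_L$ carries the conductance
\begin{equation}\label{cond}
c_{x,y}:=e^{-|x-y|-\beta\varepsilon_{x,y}}\,,\qquad
\varepsilon_{x,y}:=\varepsilon(E_x,E_y)-\kappa U(x-y)\one(n_x\neq n_y)\,.
\end{equation}
The effective conductivity $\sigma_L$ is the minimum of $\sum_{\{x,y\}}c_{x,y}(V(x)-V(y))^2$ over all $V:S_L\to\R$ equal to $0$ on $\{x_1\leq-L/2\}$ and to $1$ on $\{x_1\geq L/2\}$.
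\end{Definition}

These are the conductances of \cite[Ch.~10]{SE}, with localization length $2$. If $n_x\neq n_y$, then $\varepsilon_{x,y}$ is the energy needed to move the electron to the empty site. Hence $\varepsilon_{x,y}\geq0$ in all cases.

\begin{Definition}[Critical intensity]
Take a Poisson process on $\R^d\times[-1,1]$ with intensity $\lambda\,dx\,dE$. The graph $\bbG_\lambda$ is obtained by joining its points $(x,E)$ and $(x',E')$ when $|x-x'|+\varepsilon(E,E')\leq1$. We call $\lambda_c\in(0,\infty)$ its percolation threshold.
\end{Definition}

\noindent{\bf Assumptions.} In Theorem \ref{teo1} we let $\beta\to\infty$ and $\kappa=\kappa(\beta)\to0$ in such a way that
\begin{itemize}
\item[(A1)] $\beta^{\frac1{d+1}}\,\Theta/r\to0$;
\item[(A2)] $\Theta\leq\beta$.
\end{itemize}

\begin{TheoremA}\label{teo1}
Assume {\rm(A1)} and {\rm(A2)}. Then for every $\eta>0$
\[
\lim_{\beta\to\infty}\,\limsup_{L\to\infty}\;\bbP\left(\,\left|\frac{\ln\bigl(L^{2-d}\sigma_L\bigr)}{(2\lambda_c\beta)^{\frac1{d+1}}}+1\right|>\eta\right)=0\,.
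\]
\end{TheoremA}

To state the comparison with independent energies, given $t\geq0$ we set, for a $t$--stable configuration,
\[
\bar E_x:=-s_x\min\{t-s_xE_x,\tfrac12\}\,.
\]
For $t=0$ this is just $E_x$ truncated to $[-\frac12,\frac12]$. We write $\pi$ for the product law of the $\phi_x$'s truncated to $[-\frac12,\frac12]$.

\begin{TheoremA}\label{teo2}
There are $\kappa_0,C>0$, depending only on $d$, such that the following holds for all $\kappa\leq\kappa_0$, $\beta\in(0,\infty]$, $t\in[0,\frac14]$ and all finite $\Lambda$. Let $D\subset\Lambda$ have distance at least $r^3$ from $\Z^d\setminus\Lambda$, and suppose that $D$ is covered by $N$ balls of radius $r$ with centres in $D$. Then, for every Borel set $\cB\subset[-\frac12,\frac12]^D$,
\[
\bbP_\beta\bigl(n\text{ is $t$--stable},\;(\bar E_x)_{x\in D}\in\cB\bigr)\leq e^{CN(\Theta+tr^d)}\,\pi(\cB)^{1/20}\,.
\]
In particular, in the ground state $\bbP\bigl((\bar E_x)_{x\in D}\in\cB\bigr)\leq e^{CN\Theta}\pi(\cB)^{1/20}$.
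\end{TheoremA}

The first consequence is that the density of states keeps its bare value $1/2$ on all energy scales much larger than $\delta$.

\begin{Corollary}\label{dos}
Let $\kappa\leq\kappa_0$ and let $D\subset\Lambda$ be a cube of side at least $r$, at distance at least $r^3$ from $\Z^d\setminus\Lambda$. For every interval $I\subset(-\frac12,\frac12)$ and every $a\in(0,1]$,
\[
\bbP\left(\left|\frac{\#\{x\in D:E_x\in I\}}{|D|\,|I|/2}-1\right|\geq a\right)\leq2\exp\Bigl\{-\Bigl(\frac{a^2|I|}{120}-C\delta\Bigr)|D|\Bigr\}\,.
\]
\end{Corollary}

We finally consider the many-particle dynamics on $\Lambda=B_{2L}\cap\Z^d$, with reservoirs $\Lambda^\pm:=\{x\in\Lambda:\pm x_1\geq L/2\}$. An electron hops from $x$ to an empty site $y$ at rate $e^{-|x-y|}e^{-\beta(H(n')-H(n))_+}$, where $n'$ is the new configuration. At each site of $\Lambda^+\cup\Lambda^-$ the occupation flips at rate $e^{-\beta(H(n')-H(n))_+}$. These rates $c(n,n')$ are reversible for $\mu_\beta$. Let $\chi(n,n')$ be $+1$ for a creation in $\Lambda^+$, $-1$ for an annihilation in $\Lambda^+$, and $0$ otherwise. Up to a factor $\beta$, the linear response conductance is
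\begin{equation}\label{GK}
\Sigma_L:=\min_f\;\frac12\sum_{n,n'}\mu_\beta(n)c(n,n')\bigl(f(n')-f(n)-\chi(n,n')\bigr)^2\,.
\end{equation}

\begin{TheoremA}\label{teo3}
Fix $J\geq2$ and $\eta>0$. Let $\beta\to\infty$, with $\kappa$ and $L$ such that $r^d\leq\beta\leq r^{d+1}$ and $\beta^2\leq L\leq\beta^J$. Then, with probability tending to one,
\[
\exp\bigl\{-6\,\beta^{\frac1{d+1}}\ln^2\beta\bigr\}\leq\Sigma_L\leq\exp\bigl\{-\beta^{\frac1{d+1}-\eta}\bigr\}\,.
\]
\end{TheoremA}

\subsection{Comments on Assumptions (A1), (A2)}
For $d=3$, (A1) means $T/\kappa^2\to\infty$, that is $T/T_\times\to\infty$, and (A2) is automatic. For $d=2$, (A1) means $T\gg\kappa^3\ln^3(1/\kappa)$, and (A2) only excludes interactions weaker than $e^{-\beta}$. The constant $2\lambda_c$ is the one found in \cite{F3,FH} for independent energies with density of states $1/2$. Theorem \ref{teo1} concerns all large $L$, and we do not claim that $L^{2-d}\sigma_L$ converges at fixed $\beta$.

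The quantity $\Theta$ has a simple origin. The ground state has no pair $x,y$ with $E_xE_y<0$ and $|E_x|+|E_y|<\kappa U(x-y)$. Under $\pi$, the mean number of such pairs in a ball of radius $r$ is of order $\Theta$.

\begin{Warning}
We always take $\kappa$ small enough. In Sections \ref{kernel} and \ref{proof2} the positive constants $c,C$ depend only on $d$. Afterwards they may depend on parameters that have been fixed, but never on $\beta$, $\kappa$ or $L$.
\end{Warning}

\section{Preliminary facts on the Coulomb kernel}\label{kernel}
We can write $Af(x)=\sum_ya(y)(f(x)-f(x+y))$, where $a\geq0$ is even and positive at the neighbours of the origin. For $d=3$ it vanishes elsewhere, while for $d=2$ it satisfies $a(y)\leq C|y|^{-3}$. The kernel $p_\tau$ of $e^{-\tau A}$ obeys
\begin{equation}\label{heat}
p_\tau(x)\leq C\min\bigl\{(1+\tau)^{-d/\alpha},\,\tau|x|^{-d-\alpha}\bigr\}\,.
\end{equation}
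These are the standard bounds for the simple random walk and, when $d=2$, for its $\frac12$--stable subordination. Since $U=\int_0^\infty p_\tau\,d\tau$, they give $U(x)\leq C/(1+|x|)$. We set
\[
m:=\kappa/2\,,\qquad u:=mU(0)\leq\tfrac18\,,\qquad G:=m\int_0^\infty e^{-m\tau}p_\tau\,d\tau\,.
\]
The screened potential $G$ is the kernel of $m(A+m)^{-1}$, and it has total mass one.

\begin{Lemma}\label{lemG}
We have $u^2\leq C\delta$, $\;0\leq u-G(0)\leq C\delta$ and
\[
\sum_xG(x)^2\,(1+|x|/r)^{d+\alpha}\leq C\delta\,.
\]
\end{Lemma}
\begin{proof}
The first bound follows from $\kappa^2\leq\delta$. By \eqref{heat},
\[
u-G(0)\leq Cm\int_0^\infty\min\{1,m\tau\}(1+\tau)^{-d/\alpha}\,d\tau\,,
\]
which is of order $m^{3/2}$ for $d=3$ and of order $m^2\ln(1/m)$ for $d=2$. For $|x|\leq r$ we use $G(x)\leq mU(x)$. These sites contribute at most $C\kappa^2\sum_{|x|\leq r}(1+|x|)^{-2}\leq C\delta$ to the sum. For $|x|>r$, \eqref{heat} gives $G(x)\leq Cr^\alpha|x|^{-d-\alpha}$, and these sites contribute at most $Cr^{-d}$.
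\end{proof}

For $w:\Z^d\to[0,\infty)$ we write $w(\Gamma):=\sum_{x\in\Gamma}w(x)$ and $|w|:=w(\Z^d)$.

\begin{Lemma}\label{lemw}
Let $D$ and $N$ be as in Theorem \ref{teo2}. There is $w:\Z^d\to(0,1]$, equal to $1$ on $D$, such that
\begin{itemize}
\item[(i)] $Aw\geq-\frac{\kappa}{100}\,w$;
\item[(ii)] $w(y)\leq C(1+|x-y|/r)^{d+\alpha}\,w(x)$ for all $x,y$;
\item[(iii)] $|w|\leq CNr^d$ and $w(\Lambda^c)\leq CN$.
\end{itemize}
\end{Lemma}
\begin{proof}
For $\rho\geq r$ let $W(x):=(1+|x|^2/\rho^2)^{-(d+\alpha)/2}$. We claim that $AW\geq-C\rho^{-\alpha}W$. Indeed,
\[
-AW(x)=\tfrac12\sum_ya(y)\bigl(W(x+y)+W(x-y)-2W(x)\bigr)\,.
\]
By Taylor's formula, the terms with $|y|\leq\rho$ contribute at most
\[
C\rho^{-2}W(x)\sum_{|y|\leq\rho}a(y)|y|^2\leq C\rho^{-\alpha}W(x)\,.
\]
Terms with $|y|>\rho$ occur only for $d=2$. For them we use $a(y)\leq C\rho^{-3}W(y)$ and $W*W\leq C\rho^2W$, which proves the claim. We can therefore take for $\rho$ a fixed multiple of $r$ such that $AW\geq-\frac\kappa{100}W$.

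Let $z_1,\dots,z_N$ be the centres of the balls. Set $\tilde w:=8\sum_jW(\cdot-z_j)$ and $w:=\min\{1,\tilde w\}$, so that $w=1$ on $D$. Where $w=1$ we have $Aw\geq0$. Elsewhere $w=\tilde w$ and $Aw\geq A\tilde w$. This gives (i). Item (ii) holds for $W$, and it is preserved by sums and by the truncation. Finally $\sum_xW(x)\leq Cr^d$ and $\sum_{|x|\geq r^3}W(x)\leq Cr^{d-2\alpha}\leq C$, which gives (iii).
\end{proof}

We extend $s$ by zero outside $\Lambda$ and set $\Psi:=m\,U*s$. Then $A\Psi=ms$ on $\Z^d$, and $\Phi=\Psi-us$ on $\Lambda$.

\begin{Lemma}\label{lemmax}
If $n$ is $t$--stable with $t\leq\frac14$, then $|\Psi|\leq\frac32$ on $\Z^d$ and $|\Phi|\leq\frac32$ on $\Lambda$.
\end{Lemma}
\begin{proof}
Suppose that $\sup\Psi>0$. As $\Psi$ vanishes at infinity, it has a maximum point $x$ with a neighbour which is not a maximum point. Then $A\Psi(x)>0$, so $x\in\Lambda$ and $s_x=1$. Stability gives $\Phi_x\leq t-\phi_x\leq1+t$, whence $\Psi\leq1+t+u$ everywhere. The lower bound is symmetric, and $1+t+2u\leq\frac32$.
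\end{proof}

\section{Comparison with independent energies: proof of Theorem \ref{teo2}}\label{proof2}
Let $\cF$ be the event to be estimated. We may assume that $\bbP_\beta(\cF)>0$, and we set $\bbQ:=\bbP_\beta(\,\cdot\,|\,\cF)$. For $\Gamma\subset\Lambda$, let $\cH(\Gamma)$ be the relative entropy of the law of $s_\Gamma$ under $\bbQ$ with respect to the uniform law on $\{-1,1\}^\Gamma$.

\subsection{An entropy inequality}
\begin{Proposition}\label{entropy}
For every $\Gamma$ with $D\subset\Gamma\subset\Lambda$,
\[
\ln\frac{\pi(\cB)^{1/20}}{\bbP_\beta(\cF)}\geq\frac{19}{20}\,\cH(\Gamma)+\bbE_\bbQ\sum_{x\in\Gamma}\Bigl(s_x\Phi_x+\frac{\Phi_x^2}8-2t\Bigr)\,.
\]
\end{Proposition}
\begin{proof}
For $v\in[-1,2]$ let $\varrho_v$ be the image of the Lebesgue measure on $[(v-1)_+,v+1]$ under $y\mapsto\min\{y,\frac12\}$. Its mass is $\min\{1+v,2\}\leq e^{v-v^2/4}$. Its density with respect to the probability measure $\varrho_0$ is at most $1$ on $[0,\frac12)$ and at most $(1+2v)_+$ at the atom $\frac12$. Hence
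\[
\int\Bigl(\frac{d\varrho_v}{d\varrho_0}\Bigr)^2d\varrho_0\leq\frac12+\frac{(1+2v)^2}2\leq e^{2v+2v^2}\,.
\]
Let $\cB_s:=\{y\in[0,\frac12]^D:(-s_xy_x)_{x\in D}\in\cB\}$ and $g(s_D):=\varrho_0^{\otimes D}(\cB_s)$. The uniform average of $g$ is $\pi(\cB)$. The measure $\bigotimes_{x\in D}\varrho_{v_x}$ gives to $\cB_s$ a mass at most $\exp\sum(v_x-v_x^2/4)$. By Schwarz inequality this mass is also at most $g(s_D)^{1/2}\exp\sum(v_x+v_x^2)$. The geometric mean of the two bounds, with weights $\frac9{10}$ and $\frac1{10}$, is
\begin{equation}\label{interp}
\Bigl(\bigotimes_{x\in D}\varrho_{v_x}\Bigr)(\cB_s)\leq g(s_D)^{1/20}\exp\sum_{x\in D}\Bigl(v_x-\frac{v_x^2}8\Bigr)\,.
\end{equation}

We now use the Gibbs property. We have $\mu_\beta(s)\leq\mu_\beta(s_{\Lambda\setminus\Gamma}\,|\,s_\Gamma)$, and the right-hand side does not depend on $\phi_\Gamma$. For $\beta=\infty$ it is understood as the point mass at the minimizer of $H$ with $s_\Gamma$ prescribed.

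Fix $s$ and $\phi_{\Lambda\setminus\Gamma}$. This fixes $\Phi$, and we set $v_x:=t-s_x\Phi_x$. On $\cF$ we have $|\Phi_x|\leq\frac32$ by Lemma \ref{lemmax}, and $t-s_xE_x=v_x-s_x\phi_x\geq0$. In particular $v_x\in[-1,2]$. We drop the stability constraints outside $\Gamma$ and integrate over $\phi_\Gamma$ in the variables $y_x=v_x-s_x\phi_x$. By \eqref{interp},
\[
\int\one_\cF\prod_{x\in\Gamma}\frac{d\phi_x}2\leq2^{-|\Gamma|}g(s_D)^{1/20}\exp\sum_{x\in\Gamma}\Bigl(v_x-\frac{v_x^2}8\Bigr)\,.
\]
Moreover $v_x-v_x^2/8\leq-s_x\Phi_x-\Phi_x^2/8+2t$. Let $h\geq0$ be any function of $s_\Gamma$. Summing first over $s_{\Lambda\setminus\Gamma}$ against the conditional law, we obtain
\[
\bbE_\beta\Bigl[\one_\cF\,\frac{h(s_\Gamma)}{g(s_D)^{1/20}}\exp\sum_{x\in\Gamma}\Bigl(s_x\Phi_x+\frac{\Phi_x^2}8-2t\Bigr)\Bigr]\leq2^{-|\Gamma|}\sum_{s_\Gamma}h(s_\Gamma)\,.
\]
Here $g(s_D)>0$ a.s.\ on $\cF$, by the previous bound. We choose $h(s_\Gamma):=2^{|\Gamma|}\bbQ(s_\Gamma)$, which makes the right-hand side equal to one. Jensen's inequality under $\bbQ$ gives
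\[
-\ln\bbP_\beta(\cF)\geq\cH(\Gamma)-\frac1{20}\bbE_\bbQ\ln g(s_D)+\bbE_\bbQ\sum_{x\in\Gamma}\Bigl(s_x\Phi_x+\frac{\Phi_x^2}8-2t\Bigr)\,.
\]
It remains to note that $\bbE_\bbQ\ln g(s_D)\leq\cH(D)+\ln\pi(\cB)$ by the variational formula for the relative entropy, and that $\cH(D)\leq\cH(\Gamma)$.
\end{proof}

\subsection{Screening}
Let $w$ be given by Lemma \ref{lemw}. For bounded random fields on $\Z^d$ we set
\[
\la f,f'\ra:=\bbE_\bbQ\sum_xw(x)f(x)f'(x)\,,\qquad\|f\|^2:=\la f,f\ra\,.
\]
We extend $\Phi$ by zero outside $\Lambda$. Order the sites of $\Lambda$ so that $w$ is nonincreasing, and define
\[
\bar s_x:=\bbE_\bbQ[\,s_x\,|\,s_y,\ y\text{ preceding }x\,]\,,\qquad\xi_x:=s_x-\bar s_x\,,
\]
with $\bar s=\xi=0$ outside $\Lambda$. The $\xi_x$ are martingale increments. Hence they are orthogonal, and $\bbE_\bbQ\xi_x^2=1-\bbE_\bbQ\bar s_x^2$ for $x\in\Lambda$.

\begin{Proposition}\label{screen}
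We have $\;\frac25\|\bar s\|^2+\la s,\Phi\ra+\frac18\|\Phi\|^2\geq-C\delta|w|-w(\Lambda^c)$.
\end{Proposition}
\begin{proof}
Set $X:=(\delta|w|)^{1/2}$. We split $\Psi$ into the screened potential of the increments and a remainder:
\[
\nu:=G*\xi\,,\qquad\psi:=\Psi-\nu\,.
\]
Since $A\nu=m(\xi-\nu)$ and $A\Psi=ms$, we get
\begin{equation}\label{psi}
A\psi=m(\bar s+\nu)\,,\qquad\text{and therefore}\qquad\psi=G*(\bar s+\Psi)\,.
\end{equation}
Let also $\nu':=w^{-1}\,G*(w\xi)$. By orthogonality, Lemma \ref{lemG} and Lemma \ref{lemw}--(ii),
\begin{align*}
\|\nu\|^2&\leq\sum_xw(x)\sum_yG(x-y)^2\leq CX^2\,,\\
\|\nu'\|^2&\leq\sum_yw(y)\sum_xG(x-y)^2\,\frac{w(y)}{w(x)}\leq CX^2\,.
\end{align*}
We estimate the four terms in
\[
\la s,\Phi\ra=\bigl[\la\xi,\nu\ra-u\,w(\Lambda)\bigr]+\la\bar s,\nu\ra+\la\xi,\psi\ra+\la\bar s,\psi\ra\,.
\]
Orthogonality gives $\la\xi,\nu\ra=G(0)\bigl(w(\Lambda)-\|\bar s\|^2\bigr)$. By Lemma \ref{lemG} the first term is then at least $-CX^2-u\|\bar s\|^2$. The second term is at least $-CX\|\bar s\|$. By \eqref{psi} and the symmetry of $G$, the third one is
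\[
\la\xi,\psi\ra=\la\nu',\bar s+\Psi\ra\geq-CX\bigl(\|\bar s\|+\|\Psi\|\bigr)\,.
\]
For the last term we use the pointwise inequality $\psi A\psi\geq\frac12A(\psi^2)$, the symmetry of $A$ and Lemma \ref{lemw}--(i). All sums converge absolutely, as $\psi$ is bounded and $w$ is summable. We get
\[
m\la\bar s+\nu,\psi\ra=\la A\psi,\psi\ra\geq\tfrac12\,\bbE_\bbQ\sum_x(Aw)(x)\psi(x)^2\geq-\tfrac m{100}\|\psi\|^2\,.
\]
Since $\|\psi\|\leq\|\Psi\|+CX$, it follows that
\[
\la\bar s,\psi\ra\geq-\tfrac1{50}\|\Psi\|^2-CX\|\Psi\|-CX^2\,.
\]
Finally, $\Phi^2\geq\frac12\Psi^2-u^2$ on $\Lambda$, and $|\Psi|\leq\frac32$ $\bbQ$--a.s. Hence
\[
\tfrac18\|\Phi\|^2\geq\tfrac1{16}\|\Psi\|^2-CX^2-w(\Lambda^c)\,.
\]
Altogether, the left-hand side in the statement is at least
\[
\bigl(\tfrac25-u\bigr)\|\bar s\|^2+\bigl(\tfrac1{16}-\tfrac1{50}\bigr)\|\Psi\|^2-CX\bigl(\|\bar s\|+\|\Psi\|\bigr)-CX^2-w(\Lambda^c)\,.
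\]
Both quadratic coefficients are bounded below by positive constants. We conclude by minimizing over $\|\bar s\|$ and $\|\Psi\|$.
\end{proof}

\subsection{Conclusion}
For $\tau\in(0,1)$ the set $\Gamma_\tau:=\{x\in\Lambda:w(x)>\tau\}$ contains $D$ and is an initial segment of our ordering. The chain rule for the entropy and Pinsker's inequality give $\cH(\Gamma_\tau)\geq\frac12\sum_{x\in\Gamma_\tau}\bbE_\bbQ\bar s_x^2$. We apply Proposition \ref{entropy} to $\Gamma_\tau$ and integrate over $\tau\in(0,1)$. By Proposition \ref{screen},
\begin{align*}
\ln\frac{\pi(\cB)^{1/20}}{\bbP_\beta(\cF)}&\geq\tfrac25\|\bar s\|^2+\la s,\Phi\ra+\tfrac18\|\Phi\|^2-2t|w|\\
&\geq-C(\delta+t)|w|-w(\Lambda^c)\,.
\end{align*}
By Lemma \ref{lemw}--(iii) the last expression is at least $-CN(\Theta+tr^d)$. This proves Theorem \ref{teo2}.\qed

\begin{proof}[Proof of Corollary \ref{dos}]
By Chernoff's bound the event has $\pi$--probability at most $2e^{-a^2|I||D|/6}$. We apply Theorem \ref{teo2} with $N\leq C|D|r^{-d}$.
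\end{proof}

\section{Bad blocks and a Peierls estimate}\label{blocks}
We use the following known results on $\bbG_\lambda$.

\begin{Fact}\label{fact}
\begin{itemize}
\item[(i)] \cite[Thm.~1]{FMi} If $\lambda<\lambda_c$, the Palm probability that the origin is joined to a vertex at distance at least $k$ decays exponentially in $k$.
\item[(ii)] \cite[Thm.~12.1]{CL} For each $\lambda$ there is a.s.\ at most one infinite cluster.
\item[(iii)] \cite[Thm.~2.6]{FH} If $\lambda>\lambda_c$, there is $h$ such that a.s.\ the slab $\R^2\times[-h,h]^{d-2}$ contains an unbounded path.
\end{itemize}
\end{Fact}

The irreducibility required in (ii) and (iii) holds because any two points with marks in $(-1,1)$ can be joined by a chain of points with small marks. We say that two sets are joined if a path of the graph goes from a vertex in the first to a vertex in the second. The next lemma is proved in Appendix \ref{app}.

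\begin{Lemma}\label{finite}
Let $\lambda>\lambda_c$ and $q>0$. There are $\ell\geq1$ and $K<K'<\ell/2$ such that $\bbG_\lambda$ satisfies the following two properties with probability at least $1-q$:
\begin{itemize}
\item[(a)] any two vertices in $B_K$ which are both joined to the complement of $B_{K'}$ are joined to each other within $B_{K'}$;
\item[(b)] $B_K$ is joined within $B_{3\ell}$ to each of the four cubes $B_K(\pm\ell e_i)$, $i=1,2$.
\end{itemize}
\end{Lemma}

In this section and the next one we assume (A1) and (A2), and we work with the ground state, so that $t=0$. We fix $\lambda\neq\lambda_c$ and $\theta\in(0,\frac12)$, and we set
\[
\zeta:=(2\lambda\beta)^{\frac1{d+1}}\,.
\]
Let $\cG$ be the graph on $\Lambda$ whose edges are the pairs with $|x-y|+\beta\varepsilon(\bar E_x,\bar E_y)\leq\zeta$, and let $\cG/\zeta$ be its image under $x\mapsto x/\zeta$. We call \emph{dipole} a pair $x\neq y$ such that
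\[
|x-y|\leq\zeta\qquad\text{and}\qquad|\bar E_x|,|\bar E_y|\leq\kappa U(x-y)/\theta\,.
\]
For large $\beta$ the truncation of the energies plays no role in either definition.

We define $q>0$ by $\bigl(2q^{1/(2\cdot11^d)}\bigr)^{1/20}=e^{-6}$. If $\lambda>\lambda_c$, we take $\ell,K,K'$ from Lemma \ref{finite} applied with $q/2$. If $\lambda<\lambda_c$, by Fact \ref{fact}--(i) and Mecke's formula we can fix $\ell\geq1$ such that $B_\ell$ is joined in $\bbG_\lambda$ to the complement of $B_{2\ell}$ with probability at most $q/2$. In both cases we set $b:=\ell\zeta$ and $D_v:=B_{5b}(bv)\cap\Z^d$ for $v\in\Z^d$.

\begin{Definition}[Bad sites]
If $\lambda>\lambda_c$, a site $v\in\Z^d$ is \emph{bad} when $\cG/\zeta$ violates property {\rm(a)} or {\rm(b)}, translated by $\ell v$. If $\lambda<\lambda_c$, it is \emph{bad} when $\cG$ joins $B_b(bv)$ to the complement of $B_{2b}(bv)$, or when $D_v$ contains a dipole. The other sites are \emph{good}.
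\end{Definition}

A \emph{$*$--path} is a sequence of distinct sites of $\Z^d$ in which consecutive sites have $\ell^\infty$--distance one.

\begin{Lemma}\label{peierls}
Let $\beta$ be large and $L\geq L_0(\beta)$. Fix $v\in\Z^d$ and $k\geq1$. The $\bbP$--probability that some $*$--path $v=v_1,\dots,v_k$, with all $bv_i\in B_{3L/2}$, has at least $k/2$ bad sites is at most $e^{C\Theta-k}$.
\end{Lemma}
\begin{proof}
The event that $v$ is bad depends only on $(\bar E_x)_{x\in D_v}$. We first show that its $\pi$--probability is at most $q$ for large $\beta$, uniformly in $v$.

Under $\pi$, the points $(x/\zeta,\beta\bar E_x/\zeta)$ lying in $\R^d\times[-1,1]$ converge in law to a Poisson process of intensity $\zeta^{d+1}/(2\beta)=\lambda$. The connection events above involve a bounded region, and a.s.\ they are unaffected by small enough displacements of the Poisson points. Hence their probabilities converge to those for $\bbG_\lambda$. The mean number of dipoles in $D_v$ is at most
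\[
C\zeta^d\kappa^2\sum_{0<|y|\leq\zeta}|y|^{-2}\leq
\begin{cases}C(\zeta/r)^4&\text{if }d=3\,,\\ C(\zeta/r)^2\ln\zeta&\text{if }d=2\,,\end{cases}
\]
which tends to zero by (A1). This proves the claim.

Now fix a $*$--path. Any $k/2$ of its sites include $k/(2\cdot11^d)$ sites which are congruent modulo $11$, and the corresponding sets $D_{v_i}$ are disjoint. So the $\pi$--probability that at least $k/2$ sites are bad is at most $\bigl(2q^{1/(2\cdot11^d)}\bigr)^k$. Since $b\leq r$, the union of the $D_{v_i}$ is covered by $C(1+kb/r)$ balls of radius $r$. By Theorem \ref{teo2} the $\bbP$--probability of the same event is at most
\[
\exp\{C\Theta(1+kb/r)-6k\}\leq e^{C\Theta-5k}\,,
\]
because $\Theta b/r\to0$ by (A1). There are at most $27^k\leq e^{4k}$ paths.
\end{proof}

\section{Mott's law: proof of Theorem \ref{teo1}}\label{proof1}
It suffices to prove the two bounds below, since $\lambda$ can be taken arbitrarily close to $\lambda_c$ and $\theta$ arbitrarily small. Throughout, $\beta$ is large and $L$ is large depending on $\beta$.

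\subsection{Lower bound}
Let $\lambda>\lambda_c$. We show that, with probability tending to one as $L\to\infty$,
\begin{equation}\label{low}
L^{2-d}\sigma_L\geq c\,\zeta^{-2(d-1)}e^{-\zeta}\,.
\end{equation}
Set $k_1:=\lfloor3L/(4b)\rfloor$ and $k_2:=\lfloor L/(4b)\rfloor$. Consider the sites $v$ with $|v_1|\leq k_1$ and $|v_i|\leq k_2$ for $i\geq2$. They satisfy $D_v\subset S_L$, and they form $(2k_2+1)^{d-2}$ planar rectangles parallel to $e_1,e_2$.

Suppose that one rectangle has fewer than $k_2$ disjoint left-right nearest-neighbour crossings by good sites. By Menger's theorem and planar duality, it then has a top-bottom $*$--path with fewer than $k_2$ good sites. Such a path has at least $2k_2$ sites. By Lemma \ref{peierls}, the probability that this happens in some rectangle is at most $CL^{d-1}e^{C\Theta-2k_2}$, which tends to zero.

Outside this event there are $M\geq k_2^{d-1}$ disjoint crossings by good sites. By (a) and (b), each one gives a self-avoiding path $\gamma_j$ of $\cG$ from $\{x_1\leq-L/2\}$ to $\{x_1\geq L/2\}$, contained in the union of the corresponding sets $D_v$. Every site belongs to at most $11^d$ of these paths, so $\sum_j|\gamma_j|\leq11^d|S_L|$. Every edge of $\cG$ has $c_{x,y}\geq e^{-\zeta}$, since $U\geq0$. For any admissible $V$, two applications of Schwarz inequality give
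\[
\sum_{\{x,y\}}c_{x,y}(V(x)-V(y))^2\geq\frac{e^{-\zeta}}{11^d}\sum_{j=1}^M\frac1{|\gamma_j|}\geq\frac{e^{-\zeta}M^2}{11^{2d}\,|S_L|}\,.
\]
This is \eqref{low}.

\subsection{Upper bound}
Let $\lambda<\lambda_c$. We show that
\begin{equation}\label{up}
\bbE\bigl[L^{2-d}\sigma_L\bigr]\leq C\beta^5e^{-(1-\theta)\zeta}\,,
\end{equation}
which is enough by Markov's inequality. Call a pair $x,y\in S_L$ \emph{active} if $c_{x,y}\geq e^{-(1-\theta)\zeta}$. An active pair has $|x-y|\leq\zeta$. If $\kappa U(x-y)\leq\theta\,\varepsilon(E_x,E_y)$, then it is an edge of $\cG$ by \eqref{cond}. Otherwise it is a dipole, since $|E_x|,|E_y|\leq\varepsilon(E_x,E_y)$.

Call a cluster of active pairs \emph{large} if its diameter exceeds $\beta^2$. If a large cluster meets the cell $bv+[-b/2,b/2)^d$, then $v$ is bad. Indeed, the cluster contains a path from this cell to the complement of $B_{2b}(bv)$. Up to its first exit, either this path lies in $\cG$ or it uses a dipole in $D_v$.

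Since $\zeta\leq b\leq C\beta^{1/3}$, if $x$ lies in a large cluster then a $*$--path of $\lceil\beta^{3/2}\rceil$ bad sites starts from the cell of $x$. By Lemma \ref{peierls} and (A2),
\begin{equation}\label{large}
\bbP(x\text{ lies in a large cluster})\leq e^{-\beta}\,.
\end{equation}

Set $x^*:=x$ if the cluster of $x$ is large, and let $x^*$ be the lexicographically smallest point of the cluster otherwise. We take
\[
V(x):=\min\bigl\{1,\bigl(\tfrac12+2x_1^*/L\bigr)_+\bigr\}\,,
\]
which is admissible for $L\geq4\beta^2$. For a pair which is not active we have
\[
c_{x,y}\leq e^{-\max\{(1-\theta)\zeta,\,|x-y|\}}\,,\qquad|V(x)-V(y)|\leq2(|x-y|+2\beta^2)/L\,.
\]
These pairs contribute at most $CL^{d-2}\beta^5e^{-(1-\theta)\zeta}$ to the energy of $V$. An active pair contributes only if it lies in a large cluster, and then it contributes at most $4e^{-|x-y|}|x-y|^2/L^2$. By \eqref{large} the active pairs contribute at most $CL^{d-2}e^{-\beta}$ in mean. This proves \eqref{up}, and with it Theorem \ref{teo1}.\qed

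\section{The exclusion process: proof of Theorem \ref{teo3}}\label{proof3}
We write $\mu:=\mu_\beta$. Note that $\mu(n)c(n,n')$ equals $\min\{\mu(n),\mu(n')\}$ for a flip, and equals $e^{-|x-y|}\min\{\mu(n),\mu(n')\}$ for a hop between $x$ and $y$.

\subsection{Lower bound}
Set $\ell:=\lceil\beta^{1/(d+1)}\ln^2\beta\rceil$ and $t:=(Jd+1)\beta^{-1}\ln\beta$. Since $\mu(s_xE_x>t)\leq e^{-\beta t}$ for each $x$, the configuration is $t$--stable with probability tending to one.

Take a row of adjacent cubes of side $\ell$ along the first axis, contained in $B_L$, with the first cube in $\Lambda^+$ and the last one in $\Lambda^-$. For such a cube $D$, let $\cB$ be the event that no $\bar E_x$ with $x\in D$ lies in $(0,\ell/\beta]$. Then
\[
\pi(\cB)\leq e^{-\ell^{d+1}/(2\beta)}\leq e^{-\frac12\ln^{2d+2}\beta}\,.
\]
Our assumptions give $N\leq C\ln^{2d}\beta$, $\;\Theta+tr^d\leq C\ln\beta$ and $r^3\leq\beta^{3/2}\leq L$. By Theorem \ref{teo2}, the event that $n$ is $t$--stable and $\cB$ occurs has probability at most $e^{-c\ln^{2d+2}\beta}$.

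Let $\mathcal R$ be the set of configurations in which every cube of the row contains an empty site $x$ with $E_x\leq\ell/\beta$. A union bound gives $\bbP_\beta(n\in\mathcal R)\to1$. Hence $\mu(\mathcal R)\geq\frac12$ with probability tending to one.

For $n\in\mathcal R$ choose such sites $x_0,\dots,x_k$, one in each cube, and consider the cycle
\[
n\to n+\one_{x_0}\to n+\one_{x_1}\to\dots\to n+\one_{x_k}\to n\,.
\]
For any $f$, the quantities $f(n'')-f(n')-\chi(n',n'')$ along its transitions $n'\to n''$ add up to $-1$. So their squares add up to at least $1/(k+2)$. Since $\mu(n+\one_{x_i})\geq e^{-\ell}\mu(n)$ and $|x_i-x_{i+1}|\leq4\ell$, each transition has weight at least $e^{-5\ell}\mu(n)$ in \eqref{GK}. Each transition also determines $n$, as the pointwise minimum of its two ends. Therefore
\[
\Sigma_L\geq\frac{e^{-5\ell}\mu(\mathcal R)}{k+2}\,,
\]
and the lower bound follows because $k\leq2L\leq2\beta^J$.

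\subsection{Upper bound}
This part is a variant of the isolation lemma \cite{MVV} and uses no property of $U$. Let $n^{x,y}$ be the configuration with $n_x$ and $n_y$ exchanged, and set
\[
\hat c_{x,y}:=e^{-|x-y|}\sum_{n:\,n_x=1,\,n_y=0}\min\{\mu(n),\mu(n^{x,y})\}\,.
\]
If $V=1$ on $\Lambda^+$ and $V=0$ on $\Lambda^-$, the choice $f(n)=\sum_xV(x)n_x$ in \eqref{GK} gives $\Sigma_L\leq\sum_{\{x,y\}}\hat c_{x,y}(V(x)-V(y))^2$. We may assume that $\eta<\frac1{d+1}$. Set $\zeta:=\beta^{1/(d+1)-\eta/2}$, and call a pair active if $\hat c_{x,y}\geq e^{-\zeta}$. Then $|x-y|\leq\zeta$.

Fix $k$ and distinct sites $x_0,\dots,x_k$, and let $\mu'$ be the marginal of $\mu$ on these sites. If $\{x_{i-1},x_i\}$ is active, there is a pattern $\omega\in\{0,1\}^{k+1}$, with $\omega_{x_{i-1}}=1$ and $\omega_{x_i}=0$, such that $\omega$ and $\omega^{x_{i-1},x_i}$ both have $\mu'$--probability at least $2^{-k-1}e^{-\zeta}$. The logarithm of the ratio of these two probabilities is then at most $\zeta+k+1$ in modulus. It also equals $\beta(\phi_{x_i}-\phi_{x_{i-1}})$ plus a function of $\omega$ and of the disorder at the sites other than $x_0,\dots,x_k$.

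Condition on the disorder at those other sites. If all $k$ pairs are active, each difference $\phi_{x_i}-\phi_{x_{i-1}}$ lies in a fixed set of measure at most $2^{k+2}(\zeta+k+1)/\beta$. So the probability that there is a self-avoiding path of $k$ active pairs is at most
\[
|\Lambda|\,(3\zeta)^{dk}\bigl(2^{k+1}(\zeta+k+1)/\beta\bigr)^k\leq C_k\,\beta^{Jd-(d+1)\eta k/2}\,.
\]
This tends to zero if $k$ is a large enough constant. When there is no such path, no active cluster meets both reservoirs, since $k\zeta<L$. Taking for $V$ the indicator of the active clusters that meet $\Lambda^+$, we get $\Sigma_L\leq|\Lambda|^2e^{-\zeta}$, which gives the upper bound.\qed

\appendix
\section{Proof of Lemma \ref{finite}}\label{app}
We combine the sprinkling of Grimmett and Marstrand \cite{GM} with the planar argument of Duminil-Copin, Sidoravicius and Tassion \cite{DST}.

Choose $\lambda_0\in(\lambda_c,\lambda)$ and $\gamma\in(0,1)$ such that $(\lambda_0+\gamma)(1+\gamma)^{d+1}=\lambda$. Let $\bbG'$ be defined as $\bbG_{\lambda_0+\gamma}$, but with marks in $[-1-\gamma,1+\gamma]$ and with threshold $1+\gamma$ in place of $1$. Then $\bbG'$ is a dilation of $\bbG_\lambda$, so it suffices to prove the lemma for $\bbG'$. We realize $\bbG'$ so that it contains $\bbG:=\bbG_{\lambda_0}$ and an independent Poisson process of \emph{extra points}, with intensity $\gamma$. We fix $h\geq1$ as in Fact \ref{fact}--(iii) for $\bbG$, and we set $\eta:=q/13$.

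\begin{Lemma}\label{glue}
There is $\epsilon_0>0$ with the following property. Let $X,Y\subset\Omega$ be bounded boxes with sides at least one. Let $\cC_X$ and $\cC_Y$ be the sets of vertices of $\bbG$ joined within $\Omega$ to $X$ and to $Y$, respectively. If ${\rm dist}(\cC_X,Y\cup\cC_Y)\leq2h+1$ with probability at least $1-\epsilon_0$, then $\bbG'$ joins $X$ and $Y$ within $\Omega$ with probability at least $1-\eta$.
\end{Lemma}
\begin{proof}
Let $\mathcal N$ be the event that $\bbG$ does not join $X$ and $Y$ within $\Omega$. It is determined by $\cC_Y$. Let $\mathcal T$ be the closed $(2h+1)$--neighbourhood of $Y\cup\cC_Y$, and let $\cC'$ be the set of vertices joined to $X$ within $\Omega\setminus\mathcal T$. A unit lattice cube is called a \emph{contact} if it meets both $\mathcal T$ and the closed $1$--neighbourhood of $X\cup\cC'$. Let $Z$ be the number of contacts.

Condition on $\cC_Y$ and on the vertices outside $\mathcal T$, with their marks. This determines $Z$. The remaining vertices form a Poisson process of spatial intensity at most $2\lambda_0$. With conditional probability at least $e^{-2\lambda_0Z}$ none of them lies in a contact. If this happens and $\mathcal N$ holds, then $\cC_X\cap\mathcal T=\emptyset$, because a path from $X$ would first meet $\mathcal T$ in a contact. Hence, for every $Z_0$,
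\[
P(\mathcal N,\,Z\leq Z_0)\leq\epsilon_0\,e^{2\lambda_0Z_0}\,.
\]

Next condition on $\bbG$. Near each contact there are a point of $X\cup\cC'$ and a point of $Y\cup\cC_Y$ at bounded distance from each other. With probability at least some $p>0$, they are linked within $\Omega$ by a chain of nearby extra points, with marks in $[-\frac\gamma2,\frac\gamma2]$ and steps shorter than $\frac\gamma2$. If one of the two points is not a vertex, we require the chain to end in $X$ or $Y$. Since $\varepsilon(E,E')\leq|E|+|E'|$, such a chain joins $X$ and $Y$ in $\bbG'$. For $cZ$ contacts that are far apart, these events are independent. So the probability that $\bbG'$ fails to join $X$ and $Y$ is at most $\epsilon_0e^{2\lambda_0Z_0}+(1-p)^{cZ_0}$. We choose first $Z_0$ and then $\epsilon_0$.
\end{proof}

Set $\epsilon:=\min\{\epsilon_0,1\}/3$ and $Q_k:=[-k,k]^2\times[-h,h]^{d-2}$. Choose $K\geq h$ such that, with probability at least $1-\epsilon^{32}$, an unbounded path of $\bbG$ in the slab starts in $Q_K$. By Fact \ref{fact}--(ii) we can then choose $K'>K$ such that (a) holds for $\bbG'$ with probability at least $1-\eta$.

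We draw edges as segments and project them on the plane of $e_1,e_2$. For $k>K'$ and an interval $I$, let $\cE_k(I)$ be the event that some path of $\bbG$ in the slab starts in $Q_K$, and that its projection first meets the boundary of $[-k,k]^2$ in $\{k\}\times I$. These events are increasing. By the Harris--FKG inequality \cite{LP} and the eight symmetries of the square, $P(\cE_k([0,k])^c)\leq\epsilon^4$.

The probabilities of $\cE_k([0,a])$ and $\cE_k([a,k])$ are continuous in $a$, and they vanish at $a=0$ and at $a=k$ respectively. So they are equal for some $a_k\in(0,k)$. By Harris--FKG, their common value is at least $1-\epsilon^2$.

Since $0<a_k<k$, there are arbitrarily large $k$ with $a_{3k}\leq4a_k$. Fix such a $k>K'+1$. We split $[0,a_{3k}]$ into two halves and use Harris--FKG once more. This gives $y\in[0,3k]$ such that
\[
P\bigl(\cE_{3k}([y-a_k,y+a_k])\bigr)\geq1-\epsilon\,.
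\]
Let $z:=2ke_1+ye_2$. With probability at least $1-3\epsilon$, this event occurs together with the translates by $z$ of $\cE_k([a_k,k])$ and $\cE_k([-k,-a_k])$. In the projection, $z+Q_K$ and the two paths starting from it separate $Q_K$ from $\{3k\}\times(y-a_k,y+a_k)$ in the half-plane $\{x_1\leq3k\}$. Hence the projection of the path starting from $Q_K$ meets their union.

Lemma \ref{glue} therefore applies with $X=Q_K$, $Y=z+Q_K$ and $\Omega=Q_{5k}$. It shows that $\bbG'$ joins $B_K$ to $B_K(z)$ within $B_{5k}$ with probability at least $1-\eta$. By reflection, the same bound holds for joining $B_K(z)$ to $B_K(4ke_1)$ within $B_{5k}(4ke_1)$. If (a) holds around $z$, these two paths are joined. So, with $\ell:=4k$, the cubes $B_K$ and $B_K(\ell e_1)$ are joined within $B_{3\ell}$ with probability at least $1-3\eta$. By symmetry, (a) and (b) hold together with probability at least $1-13\eta=1-q$.\qed

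\end{document}
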